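\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\YY}{\mathit{YY}}

\title{The even Yao--Yao graph is a $(\sqrt2+o(1))$-spanner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Yao--Yao graph with $k$ cones is a geometric spanner for every even $k\ge 12$. This settles 28 of the 30 values of $k$ for which the question was open, and leaves only $k=8$ and $k=10$. We also show that for even $k$ the worst-case spanning ratio lies between $\sqrt2$ and $\sqrt2+O(k^{-1/6})$. Thus, while the spanning ratios of Yao graphs and $\theta$-graphs tend to 1, that of even Yao--Yao graphs tends to exactly $\sqrt2$.
\end{abstract}

\section{Introduction}

Let $P$ be a finite set of points in the plane, and consider a graph on $P$ whose edges are weighted by their Euclidean length. The graph is a \emph{$t$-spanner} if any two points $p,q$ are joined by a path of length at most $t|pq|$, and the least such $t$ is its \emph{spanning ratio}. A construction is called a \emph{spanner} if one value of $t$ works for all point sets. Narasimhan and Smid~\cite{NS} survey the subject.

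The Yao graph~\cite{FJ,Yao} splits the directions into $k$ equal cones and joins every point to its nearest neighbour in each cone. The $\theta$-graph~\cite{Clarkson,Keil} does the same, but measures distance along the bisector of the cone. Both are spanners exactly when $k\ge4$; the last case was settled by Bose, Morin, van Renssen and Verdonschot~\cite{BMRV}, who proved that the $\theta_5$-graph is a spanner. For both, the spanning ratio tends to 1 as $k$ grows.

One motivation in~\cite{BMRV} is a wireless network that needs a directional transceiver at each end of each link. Yao graphs and $\theta$-graphs bound the total number of transceivers, but a single node may need linearly many. Li, Wan, Wang and Frieder~\cite{LWWF} therefore proposed that each vertex keep only the shortest incoming edge in each cone. The result is the \emph{Yao--Yao graph} $\YY_k$, of maximum degree $2k$. Whether it is a spanner is Problem~70 of The Open Problems Project~\cite{TOPP}.

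The answer is negative for $k\le6$~\cite{DMP,ElMolla,Barba}, and Jin, Li and Zhan~\cite{JLZ} showed that it is negative for every odd $k$. The first positive result for arbitrary point sets is due to Bauer and Damian~\cite{BD}. When $k$ is a multiple of 6, they bound the spanning ratio by $11.67$ for $k\ge36$ and by $4.75$ for $k\ge48$. Li and Zhan~\cite{LZ} observed that this proof gives $2+O(1/k)$, and proved a bound of $6.03+O(1/k)$ for all even $k\ge84$. They asked for tighter upper bounds and for lower bounds. These results leave 30 even values of $k$ between 8 and 82 undecided.

In this paper we prove that $\YY_k$ is a 91-spanner for every even $k\ge12$. We do not resolve $k=8$ and $k=10$. We then use this bound, which we have not tried to optimize, to show that the spanning ratio is at most $\sqrt2+O(k^{-1/6})$.

We also prove that the constant $\sqrt2$ is the right one: for every even $k\ge 8$, there are point sets with spanning ratio greater than $\sqrt2-\varepsilon$. So no number of cones turns the Yao--Yao graph into a $(1+\varepsilon)$-spanner for small $\varepsilon$. We know of no earlier lower bound for even $k$ that stays away from 1.

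Several of our tools have predecessors. The empty region in Section~\ref{sec:exposed} is the curved trapezoid of Li and Zhan~\cite{LZ}, although ours is thinner and rests on the pair of points instead of on a cone boundary. Lemma~\ref{lem:leave} is a relative of their containment lemma, and they also use potentials of the form $x+M|y|$. That Yao edges of the same cone do not cross was observed for $Y_4$ by Bose \emph{et al.}~\cite{Y4}. Deleting long edges with tiny auxiliary ones is a technique of~\cite{JLZ}.

\section{Exposed pairs}\label{sec:exposed}

In this section we define the graph, and then find a short path between any two points that have an empty region on one side.

Let $k$ be even and $\theta=2\pi/k$. Until Section~\ref{sec:lower} we assume $k\ge12$, so $\theta\le\pi/6$. The \emph{cones} of a point are bounded by the rays whose directions are multiples of $\theta$. We write $p\to q$, and call this an \emph{arc}, if $q$ is the point of $P$ nearest to $p$ in some cone of $p$. For each point $q$ and each cone of $q$, the shortest arc that enters $q$ from that cone is an undirected \emph{edge} of $\YY_k$. We denote distance in $\YY_k$ by $\delta$. As $k$ is even, the system of cones is symmetric in both coordinate axes.

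We assume that all distances are distinct, that no three points are collinear, and that no two points span a line parallel or perpendicular to a cone boundary. Other point sets are covered by breaking ties according to an infinitesimal perturbation. A region is \emph{empty} if it contains no point of $P$.

The \emph{lune} $\Lambda(p,q)$ consists of the points $v$ with $|pv|<|pq|$ and $|qv|<|pq|$. Let $H(p,q)$ be the part of the lune that lies strictly to the right of the directed line $pq$, at distance less than $|pq|\sin\theta$ from it. Every point of $H(p,q)$ projects onto the interior of the segment $pq$. The pair $p,q$ is \emph{exposed} if $H(p,q)$ or $H(q,p)$ is empty.

Let $S(p,q)$ be the set of points other than $p$ that lie in the cone of $p$ containing $q$ and are closer to $p$ than $q$ is. Apart from points on $pq$, this sector lies in $H(p,q)\cup H(q,p)$. We also use the following consequence of the triangle inequality:
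\begin{equation}\label{eq:cross}
\text{if the segments $pq$ and $rs$ meet, then}\quad |ps|+|rq|\le|pq|+|rs|.
\end{equation}

Using the symmetries of the cones, we can put any exposed pair in \emph{standard position}: the points are $a=(0,0)$ and $b=(X,h)$, the direction of $ab$ is $\varphi\in(0,\theta/2]$, and the lower region $H(a,b)$ is empty. The \emph{box} of the pair is $(0,X)\times(0,h)$. The next two lemmas produce smaller exposed pairs.

\begin{lemma}\label{lem:leave}
Let $a,b$ be in standard position, let $z\in\Lambda(a,b)$ lie above the line $ab$, and let $T$ be the closed triangle $azb$. Let $p,q\in T$ be such that no corner of $T$ lies in $\Lambda(p,q)$. Then every $v\in P$ in $H(p,q)\cup H(q,p)$ lies above the line $ab$. Moreover, if $v\notin T$, then $v$ lies in the lune of one of the sides $az$ and $zb$, and the line through that side separates $v$ from $T$.
\end{lemma}
\begin{proof}
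We may assume $v\notin T$. Each of the segments $vp$ and $vq$ first meets $T$ on a side facing $v$. If no single side served for both, the corner shared by the two sides would lie in the triangle $vpq$ and differ from $p$ and $q$. It would then lie in $\Lambda(p,q)$. So some side $rs$ facing $v$ meets both segments.

Since $r\notin\Lambda(p,q)$, we have, say, $|rp|\ge|pq|>|vp|$. By~\eqref{eq:cross}, $|rp|+|vs|\le|rs|+|vp|$, so $|vs|<|rs|$. Likewise $|vr|<|rs|$, and so $v\in\Lambda(r,s)$.

The point $v$ is at distance less than $|pq|\sin\theta\le|ab|\sin\theta$ from $T$. Hence $rs$ is not $ab$, as otherwise $v\in H(a,b)$. If $rs$ is $az$, then $v$ is above $ab$ because $\angle vaz$ and $\angle zab$ are both acute. The side $zb$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $a,b$ be in standard position and let $z\in P\cap\Lambda(a,b)$ satisfy $0<y(z)-h\le\max(x(z),h)$. Suppose that
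\begin{enumerate}
\item[(i)] every $v\in P$ in the triangle $T=azb$, other than its corners, has $x(v)>x(z)$ and $y(v)>h$;
\item[(ii)] no $v\in P\cap\Lambda(a,z)$ to the left of the directed line $az$ has both $y(v)<y(z)$ and $|vb|<X-x(z)+y(z)-h$.
\end{enumerate}
Then there is a chain of exposed pairs from $z$ to $b$ in which every step goes right and down.
\end{lemma}
\begin{proof}
Follow the convex hull of $(P\cap T)\setminus\{a\}$ from $z$ to $b$, on the side facing $a$. By (i), this convex chain lies in the triangle with corners $z$, $b$ and $(x(z),h)$, so every step $pq$ goes right and down. In particular $z,b\notin\Lambda(p,q)$. Those three corners are at least as close to $z$ as to $a$. Hence $|aq|\ge|zq|\ge|pq|$, and $a\notin\Lambda(p,q)$.

Suppose that $v\in P\cap H(p,q)$. Then $v\notin T$. Since $v$ is reached from a point of $pq$ by moving down and left, it is lower than $z$ and below the line $zb$. By Lemma~\ref{lem:leave}, it lies in $\Lambda(a,z)$, to the left of $az$. But $|vb|<|pq|+|qb|\le X-x(z)+y(z)-h$, which contradicts (ii).
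\end{proof}

We fix the constants
\[
M=1.55,\qquad \kappa=\frac1{\cos\theta-M\sin\theta},\qquad G=\cos\tfrac\theta2+M\sin\tfrac\theta2,\qquad G'=\frac{G}{\cos\frac\theta2}.
\]
The last three increase with $\theta$. Evaluating at $\theta=\pi/6$ gives
\begin{equation}\label{eq:const}
1\le\kappa<11,\qquad G<1.368,\qquad G'+\tan\tfrac\theta4<M.
\end{equation}

\begin{lemma}\label{lem:exposed}
Every exposed pair $a,b$ satisfies $\delta(a,b)\le\kappa G|ab|$. Here $\kappa G<15.1$ and $\kappa G=1+O(\theta)$.
\end{lemma}
\begin{proof}
Let $g(\psi)=\cos\psi+M\sin\psi$. For a vector $v$ at angle $\psi$ from the nearest cone boundary, put $\Phi(v)=g(\psi)|v|\le G|v|$. Also put $\|(x,y)\|=|x|+M|y|$. As $g$ is concave on $[0,\pi/2]$ and $g(\pi/2)=M>G$, we have $g\ge G$ on $[\theta/2,\pi/2]$. Hence $\Phi(v)\le\|v\|$ for all $v$.

We prove two statements about exposed pairs in standard position, by induction on $|ab|$.
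\begin{itemize}
\item[(A)] $\delta(a,b)\le\kappa\Phi(b-a)=\kappa(X+Mh)$.
\item[(B)] If the box is empty, then $\delta(a,b)\le\kappa(|ab|+G'h)$.
\end{itemize}
Since $|ab|=X+h\tan\frac\varphi2$, inequality~\eqref{eq:const} shows that (B) implies (A) when the box is empty.

\paragraph{Case 1.} The box is not empty. Let $z$ be the point in it nearest to the line $ab$. It lies above $ab$, as the lower half of the box is in $H(a,b)$. The triangle $azb$ contains no further points, and its angle at $z$ is obtuse. Both $H(a,z)$ and $H(z,b)$ lie within this angle, so they are empty by Lemma~\ref{lem:leave}. By induction,
\[
\delta(a,b)\le\kappa\|z-a\|+\kappa\|b-z\|=\kappa(X+Mh).
\]

\paragraph{Case 2.} The box is empty and $b\to a$. Let $w\to a$ be the shortest arc entering $a$ from the cone that contains $b$, so that $aw$ is an edge. If $w=b$ we are done. Otherwise $w\in S(a,b)$. Then $w$ is above $ab$ and $0<x(w)<X$, so $y(w)>h$.

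We claim that the open sector $A$ with apex $a$ and radius $|aw|$, between the rays $ab$ and $aw$, is empty. If not, let $z$ be its point nearest to $a$, and let $z\to z'$ be the arc in the cone of $z$ that contains $a$. By the choice of $w$, we have $z'\ne a$. So $z'\in S(z,a)\subset\Lambda(a,z)$, and hence $z'\notin A$. By Lemma~\ref{lem:leave}, $z'$ is above $ab$. Therefore the segment $zz'$ crosses the segment $wa$. The two arcs have directions in the same cone, so $z'$ lies in the cone of $w$ that contains $a$. Thus $|wz'|>|wa|$ and $|za|>|zz'|$, which contradicts~\eqref{eq:cross}.

We now apply Lemma~\ref{lem:chain} to $w$, which satisfies $y(w)\le x(w)$. A point of $P$ inside the triangle $awb$ is lower than $w$ and, by the claim, farther from $a$. So it has a larger $x$-coordinate than $w$, and it is higher than $b$ because the box is empty. This gives (i). A point violating (ii) would lie in $S(w,a)$, which is empty. Using (A) on every step of the chain,
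\[
\delta(a,b)\le|aw|+\kappa\bigl(X-x(w)+M(y(w)-h)\bigr)\le\kappa X,
\]
since $x(w)-My(w)\ge|aw|/\kappa$. This proves (B).

\paragraph{Case 3.} The box is empty and $S(b,a)$ is not. Each point of $P$ in $S(b,a)$ is above $ab$ and outside the box, so it has $x<0$ and $0<y<h$. Let $d$ be the rightmost one. Then
\begin{equation}\label{eq:d}
\text{no $v\in P$ above the line $ab$ has $x(v)>x(d)$, $y(v)<h$ and $|vb|<|ab|$.}
\end{equation}
In particular, the triangle $adb$ contains no further points. Since $\angle dab$ is acute, $ad$ makes an angle of less than $\varphi$ with the vertical. Hence $G|ad|\le G'y(d)$ and $|ad|<2h$. Let $U$ be the set of points $v$ above the line $ab$ with $|av|<|ad|$ and $|bv|<|bd|$.

\paragraph{Case 3a.} $U$ is empty. By Lemma~\ref{lem:leave}, a point of $P$ in $H(a,d)$ would lie in $U$, and one in $H(d,b)$ would violate~\eqref{eq:d}. So both pairs are exposed. Up to translation, $d,b$ is in standard position. Its box is empty, by~\eqref{eq:d} and the emptiness of the box of $a,b$. Applying (A) to $a,d$ and (B) to $d,b$ gives
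\[
\delta(a,b)\le\kappa G'y(d)+\kappa\bigl(|db|+G'(h-y(d))\bigr)\le\kappa(|ab|+G'h).
\]

\paragraph{Case 3b.} $U$ is not empty. Let $z$ be its point nearest to $a$. The vector $z-d$ makes acute angles with both $a-d$ and $b-d$, so its direction lies between $-\pi/2$ and $\varphi$. Thus $x(z)>x(d)$, and~\eqref{eq:d} gives $y(z)>h$. Also $y(z)\le|az|<2h$. As $M\tan\varphi<1$, we have $M(y(z)-h)\le x(z)-x(d)$, and so
\begin{equation}\label{eq:z}
\|b-z\|\le X-x(d)\le|bd|.
\end{equation}
The segment $az$ crosses $db$. Hence the triangle $T=azb$ consists of a part inside $adb$ and a part at distance less than $|bd|$ from $b$. By the choice of $z$, no point of $P\cap T$ other than $a$ is closer to $a$ than $z$ is. By Lemma~\ref{lem:leave}, a point of $P$ in $H(a,z)$ would therefore lie in $U$, again contradicting the choice of $z$. So $a,z$ is exposed.

We next check that Lemma~\ref{lem:chain} applies to $z$. A point $v\in P$ inside $T$ has $|av|>|az|$ and $0<y(v)<y(z)$, so $|x(v)|>|x(z)|$. Since $x(v)\ge\min(0,x(z))$, we get $x(v)>|x(z)|$. The box is empty, so $y(v)>h$, which gives (i). A point violating (ii) would be above $ab$ and closer to $a$ than $z$ is, and by~\eqref{eq:z} it would lie in $U$. So (ii) holds too. By (A) and~\eqref{eq:z},
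\[
\delta(a,b)\le\kappa G|az|+\kappa\|b-z\|\le\kappa(G'h+|ab|).\qedhere
\]
\end{proof}

\section{Spanning ratio}

In this section we pass from exposed pairs to arbitrary pairs.

\begin{theorem}\label{thm:spanner}
For every even $k\ge12$, the graph $\YY_k$ is a spanner with spanning ratio at most $91$.
\end{theorem}
\begin{proof}
We prove $\delta(a,b)\le91|ab|$ by induction on $|ab|$. Let
\[
Q=\{v\ne a:\ |vb|\le|ab|-|av|/6\}.
\]
This region contains $b$. Let $c$ be the point of $P\cap Q$ nearest to $a$. Scale so that $|ac|=1\le|ab|$, and let $\alpha_c=\angle cab$. A point $v$ with $|av|=r\le1$ and $\angle vab=\alpha$ lies in $Q$ exactly when $\frac{35}{36}r\le2|ab|(\cos\alpha-\frac16)$. So each of the following conditions implies $v\in Q$:
\[
\alpha\le\alpha_c,\qquad \cos\alpha\ge\tfrac23,\qquad r\le2\left(\cos\alpha-\tfrac16\right).
\]

\paragraph{Case 1.} $\alpha_c\ge0.23$. Let $v\in\Lambda(a,c)$ lie on the same side of $ac$ as $b$. If the first two conditions fail for $v$, then $\angle vac=\alpha+\alpha_c<\pi/2$ and $\sin\alpha>0.745$. Hence
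\[
r<2\cos(\alpha+\alpha_c)\le2(\cos\alpha-\alpha_c\sin\alpha)<2\left(\cos\alpha-\tfrac16\right).
\]
Thus $v\in Q$ in any case, and $v\notin P$ by the choice of $c$. So $a,c$ is exposed. By Lemma~\ref{lem:exposed} and induction, $\delta(a,b)\le15.1+91(|ab|-\frac16)\le91|ab|$.

\paragraph{Case 2.} $\alpha_c<0.23$. Then $|cb|\le|ab|-1+\alpha_c<|ab|-0.77$. Since $\cos(0.23+\pi/6)>\frac23$, the sector $S(a,c)$ lies in $Q$, and so $a\to c$. Hence there is an edge $wc$ with $w=a$ or $w\in S(c,a)$. In the second case $|aw|<1$, so $w\notin Q$ and
\[
1>|wc|\ge|wb|-|cb|>0.77-\tfrac16>0.6 .
\]
As $\angle wca\le\pi/6$, we get $|aw|^2\le1+|wc|^2-\sqrt3\,|wc|<0.57^2$. In both cases, induction gives
\[
\delta(a,b)\le91\cdot0.57+1+91(|ab|-0.77)\le91|ab|.\qedhere
\]
\end{proof}

\section{Spanning ratio for many cones}

In this section we improve the bound to $\sqrt2+o(1)$. We assume that $k$ is large and put $\omega=\theta^{1/3}$. All implied constants are absolute. We use only two facts about the graph. By Lemma~\ref{lem:exposed}, exposed pairs satisfy $\delta(p,q)\le(1+O(\theta))|pq|$. By Theorem~\ref{thm:spanner}, replacing $p$ or $q$ by a point at distance $r$ changes $\delta(p,q)$ by $O(r)$. Neither fact refers to the orientation of the cones, so we may choose coordinates freely.

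We find exposed pairs as closest pairs in a strip. The \emph{offset} of two points in a strip is their distance measured across the strip.

\begin{lemma}\label{lem:strip}
Let $\Sigma$ be a closed strip of width $W$. Let $L$ and $R$ be disjoint nonempty subsets of $P\cap\Sigma$ that together contain all points of $P$ interior to $\Sigma$, and let $(p,q)$ be the closest pair in $L\times R$. Then no point of $P$ interior to $\Sigma$ lies in $\Lambda(p,q)$. If the offset of $p$ and $q$ is at most $W-2\theta|pq|$, then $p,q$ is exposed.
\end{lemma}
\begin{proof}
A point of $L$ or $R$ in the lune would give a closer pair. Under the offset condition, one boundary line of $\Sigma$ is at distance at least $\theta|pq|$ from both points. Take a normal of $pq$ that does not point away from this line. The region $H(p,q)$ or $H(q,p)$ on that side is interior to $\Sigma$, and therefore empty.
\end{proof}

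The constant $\sqrt2$ comes from the next lemma. Its proof turns an empty rectangle until it becomes very thin, and walks along the points that the rectangle meets.

\begin{lemma}\label{lem:turn}
Let $a,c\in P$ be opposite corners of a rectangle with empty interior, and suppose that $ac$ makes the angle $\gamma=\omega/4$ with one of its sides. Then $\delta(a,c)\le(\sqrt2+O(\sqrt\omega))|ac|$.
\end{lemma}
\begin{proof}
Let $|ac|=1$. We maintain a rectangle with empty interior and opposite corners $p,q$. Its sides are parallel to unit vectors $u$ and $n$, where $n$ is $u$ turned counterclockwise by $\pi/2$, and $q-p=su+hn$ with $s,h\ge0$. After a reflection if necessary, we start with $p=a$, $q=c$, $s=\cos\gamma$ and $h=\sin\gamma$. Call the two closed sides parallel to $u$ the \emph{bases}. There are two operations.
\begin{itemize}
\item \emph{Slide.} If a base contains a point of $P$ other than $p$ and $q$, move the corner $p$ or $q$ of that base continuously to this point. Then $s$ decreases by the distance moved and $h$ is unchanged.
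\item \emph{Turn.} Otherwise, turn $u$ and $n$ clockwise, keeping $p$ and $q$ fixed. Per unit angle, $s$ changes at rate $-h$ and $h$ at rate $s$. The sides parallel to $n$ move inwards, so no point can enter the rectangle without first meeting a base.
\end{itemize}
We always complete a slide. Subject to this, we stop as soon as $s\le\sigma:=4\theta$. The process ends, since slides decrease $|pq|$ and $h\ge\sin\gamma$ throughout. The total turn is at most $\pi/2-\gamma$, because the angle between $u$ and $q-p$ grows by at least the angle turned.

The two ends of a slide form an exposed pair, as $h>\theta$. Consider the continuous function
\[
V=\begin{cases}\sqrt{2(s^2+h^2)}&\text{if }s\ge h,\\ s+h&\text{if }s\le h.\end{cases}
\]
It starts at $\sqrt2$, does not increase during a turn, and satisfies $\partial V/\partial s\ge1$ and $V\ge|pq|$. So the total length of the slides, plus the final value of $|pq|$, is at most $\sqrt2$. It therefore suffices to find an exposed pair whose points are within $O(\sqrt\omega)$ of the final $p$ and $q$. Choose coordinates in which the final state has $p=(0,0)$, $q=(s,h)$ and $u=(1,0)$.

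\paragraph{Case 1.} $s\le\sigma/2$. The last operation was a slide of length at least $\sigma/2$. So $p$ and $q$ lie on the two bases of a rectangle with empty interior and width $s+2\theta$. Apply Lemma~\ref{lem:strip} to the vertical strip that it spans. Here $L$ consists of $p$ and the interior points with $y\le0$, and $R$ consists of $q$ and those with $y\ge h$. The closest pair has length at most $|pq|$. Hence its offset is at most $s$, and it is exposed. Its points are within $O(\sigma)$ of $p$ and $q$.

\paragraph{Case 2.} $s>\sigma/2$, and $x(a)<-\sigma$ or $x(c)>s+\sigma$. By symmetry, assume $x(a)<-\sigma$. We use primes for the state at an earlier moment, when the remaining turn is $\beta$. Then $u'=(\cos\beta,\sin\beta)$ and $n'=(-\sin\beta,\cos\beta)$, and
\[
x(p')\le0,\qquad -\sqrt2\sin\beta\le y(p')\le0,\qquad h'\ge h-\beta .
\]
Let $v\in P$ have $-\sigma<x(v)\le0$ and $y(v)>0$. The quantity $u'\cdot(v-p')$ is positive at the start and not positive at the end. When it first vanishes, $v=p'+\lambda n'$ with $\lambda>0$. We have $\lambda\ge h'$, since otherwise $v$ was inside the rectangle just before. Now $x(v)>-\sigma$ gives $\sin\beta<\sigma/\sin\gamma=O(\omega^2)$. Hence $y(v)=y(p')+\lambda\cos\beta\ge h-O(\omega^2)$.

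So every point of $P$ in the strip $-\sigma<x<s$ has $y\le0$ or $y\ge h-O(\omega^2)>0$. Let $L$ consist of the points of the first kind, which include $p$. Let $R$ consist of $q$ and the points of the second kind. The points of the closest pair $(p^*,q^*)$ are within $O(\omega^2)$ of $p$ and $q$. Since $|p^*q^*|\le|pq^*|$ and $y(p^*)\le y(p)$, their offset is at most $|x(q^*)|\le\sigma$. The strip is wider than $\sigma+2\theta$, so the pair is exposed.

\paragraph{Case 3.} $x(a)\ge-\sigma$ and $x(c)\le s+\sigma$. Every slide makes an angle of at most $\pi/2-\gamma$ with the $x$-axis, so the slides have total length at most $2\sigma/\sin\gamma=O(\omega^2)$. Thus $p$ and $q$ were always within $O(\omega^2)$ of $a$ and $c$, and the angle between $u$ and $c-a$ took every value in $[\gamma,\pi/2-\gamma]$.

For each such $u$, consider the rectangle with diagonal $ac$ and a side parallel to $u$. Its sides have length at least $\sin\gamma$, so it becomes empty when scaled by $1-O(\omega)$ about its centre. The corners of these rectangles cover the circle with diameter $ac$, except within central angle $2\gamma$ of $a$ and $c$. So their union contains the concentric disk of radius $\frac12\cos\gamma$. It follows that a concentric disk of radius $\frac12-O(\omega)$ is empty.

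Change coordinates so that $a=(0,-\frac12)$ and $c=(0,\frac12)$. Consider the strip $|x|\le m$, where $m=C\sqrt\omega$ for a large constant $C$. Its points in $P$ have $|y|\ge\frac12-m^2-O(\omega)$, and for small $\omega$ the implied constant does not depend on $C$. Let $L$ and $R$ be the lower and upper ones. The closest pair $(p^*,q^*)$ has length at most 1, so its points are within $O(m)$ of $a$ and $c$. Put $D=y(q^*)-y(p^*)\le1$. If the pair is not exposed, Lemma~\ref{lem:strip} gives $|p^*q^*|^2\ge D^2+(2m-2\theta)^2$. But
\[
|aq^*|^2\le\bigl(D+m^2+O(\omega)\bigr)^2+m^2\le D^2+3m^2+O(\omega).
\]
For large $C$, this contradicts $|p^*q^*|\le|aq^*|$.
\end{proof}

\begin{lemma}\label{lem:rect}
Let $p,q\in P$ lie on the left and right sides of a closed rectangle of width $X$ and height $Y\ge\omega X$. Suppose that all points of $P$ in the rectangle lie on these two sides. Then $\delta(p,q)\le(\sqrt2+O(\sqrt\omega))X+O(Y)$.
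\end{lemma}
\begin{proof}
Let the rectangle be $[0,1]\times[0,Y]$. By Theorem~\ref{thm:spanner}, we may assume $Y<\frac12$. Apply Lemma~\ref{lem:strip} to the strip $0\le y\le Y$, where $L$ and $R$ consist of its points with $x\le0$ and $x\ge1$. The closest pair $(a,c)$ has $|ac|\le|pq|\le1+Y^2$, so its points are within $O(Y)$ of $p$ and $q$. If it is exposed, we are done.

Otherwise its offset exceeds $Y-3\theta\ge3Y/4$. After a reflection, $a$ is in the bottom quarter of the strip and $c$ is in the top quarter. Take the rectangle with diagonal $ac$ whose long side leaves $a$ at angle $\gamma$ clockwise from $ac$. Its short sides have length $|ac|\sin\gamma<Y/2$, and they run upwards from $a$ and downwards from $c$. Its interior thus lies in the interior of the strip and in $\Lambda(a,c)$, and is empty by Lemma~\ref{lem:strip}. Now apply Lemma~\ref{lem:turn}.
\end{proof}

\begin{theorem}\label{thm:upper}
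For even $k\ge12$, the spanning ratio of $\YY_k$ is at most $\sqrt2+O(k^{-1/6})$.
\end{theorem}
\begin{proof}
Let $t\le91$ be the spanning ratio on $P$, attained by the pair $a,b$. Put $a$ at the origin and $b$ on the positive $x$-axis. Let $c\ne a$ be a leftmost point of $P$ in the wedge $|y|\le2\omega x$. Scale and reflect so that $x(c)=1\le|ab|$ and $y(c)\ge0$.

Put $z_0=c$. While $x(z_i)>\frac12$, let $z_{i+1}$ be a rightmost point of $P$ with $x<x(z_i)$ and $-\omega\le y\le y(z_i)$. If $x(z_{i+1})>\frac12$, then $z_{i+1}$ is outside the wedge and so $y(z_{i+1})>\omega$. Hence $a$ is always a candidate, and the sequence ends at a point $z=(\xi,\zeta)$ with $0\le\xi\le\frac12$ and $|\zeta|\le2\omega$.

Lemma~\ref{lem:rect} applies to $z_{i+1}$ and $z_i$. We use the rectangle with top right corner $z_i$, width $X_i=x(z_i)-x(z_{i+1})\le1$, and height $\max(y(z_i)-y(z_{i+1}),\omega X_i)$. These heights sum to at most $4\omega$. Therefore
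\begin{align*}
t|ab|&\le\delta(a,z)+\delta(z,c)+\delta(c,b)\\
&\le t(\xi+2\omega)+\sqrt2\,(1-\xi)+O(\sqrt\omega)+t(|ab|-1+2\omega).
\end{align*}
This gives $(t-\sqrt2)(1-\xi)\le O(\sqrt\omega)$, where $1-\xi\ge\frac12$ and $\sqrt\omega=\theta^{1/6}$.
\end{proof}

\section{Lower bound}\label{sec:lower}

In this section we place small clusters of points along two opposite sides of a square. The clusters delete every arc that would help us cross the square along its rising diagonal.

\begin{theorem}\label{thm:lower}
For every even $k\ge8$ and every $\varepsilon>0$, there is a point set on which $\YY_k$ has spanning ratio greater than $\sqrt2-\varepsilon$.
\end{theorem}
\begin{proof}
Let $C_j$ be the cone of directions between $j\theta$ and $(j+1)\theta$, and let $b_j$ be the unit vector along its bisector. Put $J=\lfloor k/8\rfloor$, so that $J\theta\le\pi/4<(J+1)\theta\le\pi/2$. Let $\eta>0$ be sufficiently small in terms of $k$ and $\varepsilon$. In this proof, implied constants may depend on $k$.

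By Dirichlet's theorem on simultaneous approximation, there are integers $N\ge1/\eta$ and $n_1,\dots,n_J$ with $|N\tan j\theta-n_j|<\eta^{J+1}$ for all $j$. Put
\[
v_j=\eta^{J+1-j}\,b_j,\qquad v_S=\sum_{j\in S}v_j,\qquad Z=\bigl\{v_S:S\subseteq\{1,\dots,J\}\bigr\}.
\]
For $0\le i\le N$, the point set contains the \emph{left cluster} $(0,i)+Z$ and the \emph{right cluster} $(N,i+2\eta^{J+1})+Z$. If $r$ is the largest index at which $S$ and $T$ differ, then the direction of $v_T-v_S$ is within $O(\eta)$ of $b_r$ when $r\in T$, and of $-b_r$ when $r\in S$.

Fix $j$ with $1\le j\le J$, and let $p\to q$ be an arc from left to right with direction in $C_j$. We claim that it is deleted. Write $p=(0,i)+v_S$. Then $j\in S$, since otherwise $p+v_j$ would be a closer point in the cone.

We first identify $q$. Let $\ell(x,y)=y-x\tan j\theta$. A point $v$ in the cone must have $\ell(v-p)\ge0$. This excludes the right clusters with index less than $i+n_j$, so the one with index $i+n_j$ exists. Its point $q_T$ corresponding to the set $T$ satisfies
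\[
\ell(q_T-p)=e+\ell(v_T-v_S),\qquad\text{where }\eta^{J+1}<e<3\eta^{J+1}.
\]
For $T\ne S$, the sign is determined by the largest index $r$ at which $S$ and $T$ differ. Note that $\ell(b_r)$ is positive for $r\ge j$ and negative for $r<j$.

Let $T_0=S\cap\{j,\dots,J\}$. Then $q_{T_0}$ lies in the cone, in a direction within $O(\eta)$ of $j\theta$. Suppose that another point $q_T$ lies in the cone, and let $r$ be the largest index at which $T$ and $T_0$ differ. Then $r\in T$: this is immediate if $r<j$, and follows from the sign condition if $r\ge j$. So $q_T-q_{T_0}$ is nearly parallel to $b_r$ and makes an acute angle with $q_{T_0}-p$. Hence $q_T$ is farther from $p$ than $q_{T_0}$ is. The same holds for the points of higher right clusters, which lie almost vertically above $q_{T_0}$. Therefore $q=q_{T_0}$.

Since $j\in T_0$, the point $w=q-v_j$ belongs to the same cluster. The other points of this cluster in $w+C_j$ are those of the form $q+v_T$ with $T\subseteq\{1,\dots,j-1\}$. The nearest is $q$, as all the vectors $b_r$ lie in the open first quadrant. Points of other clusters are much farther away. So $w\to q$ is a shorter arc entering $q$ from the same cone, which proves the claim.

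The point set has a central symmetry that exchanges left and right, so arcs from right to left with direction in $-C_j$ are deleted too. Consider an edge between the two sides, read from left to right. Its direction is less than $(J+1)\theta$ and is not in $C_1,\dots,C_J$, so it either descends or has direction in $C_0$. In the second case it rises by less than 2, since otherwise a vertical translate of the head of the arc would be a closer point in the same cone. All these conclusions rest on strict inequalities, so they survive a small perturbation into general position.

Define $f(v)=y(v)$ on the left side and $f(v)=N+y(v)$ on the right side. Along an edge within one side, $f$ changes by at most the length of the edge. An edge between the sides has length at least $N-1$, and $f$ changes along it by at most $N+2$. So any path from $(0,0)$ to $(N,N+2\eta^{J+1})$ has length at least $2N(N-1)/(N+2)$. These two points are at distance at most $\sqrt2\,N+1$, and the theorem follows for small $\eta$.
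\end{proof}

\section{Conclusions}

Together with the earlier negative results, Theorem~\ref{thm:spanner} shows that for $k\notin\{8,10\}$, the graph $\YY_k$ is a spanner if and only if $k$ is even and at least 12. By Theorems~\ref{thm:upper} and~\ref{thm:lower}, its worst-case spanning ratio tends to $\sqrt2$ as $k$ grows through even values. We do not expect the error term $O(k^{-1/6})$ to be tight.

The cases $k=8$ and $k=10$ remain open. Lemma~\ref{lem:exposed} needs $G\le M$ to pay for steep pairs and $M<\cot\theta$ to pay for edges, and these conditions are compatible only when $\theta<\pi/5$. So tuning the constants cannot settle the last two cases, although for $k=10$ the two bounds on $M$ coincide.

\end{document}
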